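# Deriving the Time Scales of Particle Production from Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time at which Schwinger pairs become recognizable in a finite-time spectrum has been known only from numerical fits for one pulse shape. We derive it from the Wigner equations, with error bounds, for a general class of space- and time-dependent pulses. The fitted fourth-root law in the pulse length is exact for long pulses in 1+1 dimensions, but the dependence on the field strength is exponential. The law breaks down for shorter pulses, beyond a sharp focusing threshold, and after integration over transverse momenta. We determine what happens in each case.

***Introduction.—*** A strong electric field creates electron-positron pairs from the vacuum [1]. The final yield is well understood, but much less is known about when the particles form. The question has an operational meaning, because the adiabatic particle number at time $t$ is the spectrum that a sudden shutoff at $t$ would leave behind [2]. Other particle definitions give other histories [3].

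Diez, Alkofer and Kohlfürst [4] followed this spectrum numerically in the field

$$E(t,x)=\varepsilon\,\mathrm{sech}^2(t/\tau)\,e^{-x^2/2\lambda^2}.\tag{1}$$

A side peak, their "pre-particle", appears at a time $T_1$ and follows the classical trajectory from a time $T_2$ on. At $T_3$ the central peak has dropped to 1% of its maximum. For $0.1\le\varepsilon\le0.5$ and $\tau,\lambda\ge10$ they found

$$T_1\approx0.65\,\frac{\tau^{1/4}}{\varepsilon^{2}},\qquad T_2-T_1\approx0.06\,\frac{\tau^{3/4}}{\varepsilon^{3/2}},\qquad T_3\approx1.8\,\tau .\tag{2}$$

Sah and Singh [5] expanded the homogeneous solution at late times and studied the dependence on transverse momentum. Earlier, Vitanov [6] showed that a single Landau–Zener mode, which corresponds to a constant field, has exponentially long transition times in the adiabatic basis. To our knowledge the exponents in Eq. (2) have not been derived, and a recent review lists the universality of this process as open [7].

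In this Letter we obtain all three scales analytically. We first give the heuristic idea and define the model. We then separate virtual from real pairs, prove a formula for the slope of the spectrum, and read off the time scales. We set $\hbar=c=m_e=1$ and absorb the charge into $E$.

***Semi-classical approach.—*** In kinetic models, pairs are created at rest with probability $F_0(E)=e^{-\pi/E}$ and then accelerated [8]. For a long homogeneous pulse this gives a spectrum with a maximum at $p=\varepsilon t$ and a curvature of order $\tau^{-2}$. The adiabatic spectrum also contains the familiar virtual term $E^2/16\omega^6$, where $\omega=\sqrt{1+p^2}$ [3,6]. The maximum should become visible once its slope, of order $p/\tau^2$, exceeds the slope $p^{-7}$ of this tail. That happens at $p\sim\tau^{1/4}$.

This argument is not a derivation. The feature in question has height $\tau^{-3/2}$, far below both the interference fringes and the nominal size $\tau^{-1}$ of gradient corrections. Both have to be controlled.

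***The model.—*** In 1+1 dimensions the Wigner function $w=(w_0,\mathbf w)$ obeys [9,10]

$$D_tw_0+\partial_xw_3=0,\qquad D_t\mathbf w+\mathbf e_3\,\partial_xw_0=2\omega\,\mathbf n\times\mathbf w,\tag{3}$$

with $\mathbf n=(1,0,p)/\omega$ and $D_t=\partial_t+\int_{-1/2}^{1/2}d\xi\,E(t,x+i\xi\partial_p)\,\partial_p$. We abbreviate Eq. (3) as $\mathcal Lw=0$. Initially $w=(0,-\mathbf n)$. The occupation number is $f=\frac12(1+\mathbf n\cdot\mathbf w)$, half the distribution used in Ref. [4]. As in that work, we remove the fringes by a moving average,

$$\bar f(p,t)=\int dp'\,\chi(p-p')\int dx\,f(x,p',t).\tag{4}$$

Here $\chi\geq0$ is any fixed smooth window with compact support and unit integral.

We admit all fields $E=g_1(t/\tau)\,g_2(x/\tau)$ with peak value $\varepsilon\le1$ and the following properties:

- Both profiles are positive Schwartz functions, and every derivative of $g_i$ is $O(g_i^{1-\delta})$ for every $\delta>0$.
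- The pulse peaks at $t=0$, with $g_1'(0)=0$ and $g_1''(0)<0$.
- $g_2$ is analytic and bounded in a strip around the real axis.

The field (1) at fixed $\lambda/\tau$ belongs to this class. Homogeneous fields are included by dropping all $x$-integrals.

***Virtual and real pairs.—*** Assign the weight $2+l$ to an $l$th space-time derivative of $E$. Call a function of $p$ a *symbol of order $r$* if its $j$th derivative is $O(\omega^{r-j})$ for all $j$. Equation (3) has a formal solution $\sum_rw^{(r)}$ in which $w^{(r)}$ is a polynomial of weight $r$, with coefficients of order $-r$.

The construction is the standard one for adiabatic projectors [11]. Put $W=w_0+\mathbf w\cdot\boldsymbol\sigma$ and $N=\mathbf n\cdot\boldsymbol\sigma$. Then $\mathcal LW=\partial_tW+i[\omega N+\phi,W]_\star$, where $\star$ is the Moyal product and $\partial_x\phi=-E$. Start from $W=-N$, and suppose that the terms of weight below $r$ satisfy

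$$W\star W=1+\Delta+\dots,\qquad \mathcal LW=Q+\dots$$

Here $\Delta$ and $Q$ have weight $r$, and the dots have higher weight. Counting derivatives shows that $\Delta$ has order $-r$ and $Q$ has order $1-r$.

Since $W$ commutes with $W\star W$, we have $[N,\Delta]=0$. The Leibniz rule for $\mathcal L(W\star W)$ then gives $\{N,Q\}=0$. Hence the term

$$W^{(r)}=\tfrac12N\Delta+\tfrac{i}{2\omega}NQ\tag{5}$$

cancels both $\Delta$ and $Q$. One finds $w^{(1)}=0$ and $\mathbf w^{(2)}=-E\,\mathbf e_2/2\omega^3$. In a homogeneous field $W^{(3)}=iN\partial_tW^{(2)}/2\omega$, which has order $-4$.

Now take a homogeneous Sauter pulse, or a constant field ($1/\tau=0$). Equation (3) is then a rotation along the characteristics $\dot p=E$. Let $\mathbf u$ be the solution that tends to $-\mathbf n$ in the *future*. For $t,p\ge0$ the formal series is an asymptotic expansion of $\mathbf u$, as we now show.

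Truncate the series at weight $K$. The residual is a sum of terms bounded by $E^i\tau^{-l}\omega^{1-2i-l}$, with $i\ge1$ and $2i+l>K$. The truncation error is the Duhamel integral of this residual over the future, where $E$ does not increase and $\omega$ grows. Each $p$-derivative adds one time integration, because the derivative of the propagator is bounded by twice the elapsed time.

Each integration costs either a factor $\tau$ or, through $E\,dt=dp$, a factor $\omega/E$. We use the first bound while $l>0$ and the second afterwards. The error and any fixed number of its derivatives are therefore $O(E\kappa^M\omega^{-M})$, where $\kappa=\varepsilon+1/\tau$ and $M\to\infty$ as $K\to\infty$. In a constant field the same holds for $E$-derivatives, each of which costs a fixed power of $\omega/E$.

The occupation number of this solution is $V=\frac12(1+\mathbf n\cdot\mathbf u)=\frac14|\mathbf u+\mathbf n|^2$. Consequently

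$$\partial_p^j\Big[V-\frac{E^2}{16\,\omega^6}\Big]=O\big(\kappa E^2\omega^{-7-j}\big).\tag{6}$$

The physical solution $\mathbf w$ rotates rigidly together with $\mathbf u$. Thus $\mathbf w\cdot\mathbf u=1-2F$, where $F$ is the final occupation of the mode. Decomposing $\mathbf w$ along and perpendicular to $\mathbf u$ gives the exact identity

$$f=f_{\rm m}+2\sqrt{F(1-F)V(1-V)}\,\cos\Psi,\qquad f_{\rm m}=F+(1-2F)V,\tag{7}$$

where $\Psi$ is the precession angle about $\mathbf u$. We call $f_{\rm m}$ the *midline* of the fringes. In a constant field $F=F_0(E)$ [1,12].

***Time evolution.—*** Our central result is the following. For every $\delta>0$ and all sufficiently large $p_0$ and $\tau$, with $p_0$ independent of $\tau$,

$$\boxed{\;\partial_p\bar f=-\frac{A}{p^7}+Bt-Cp+O\Big(p^{\delta-1}\big[Ap^{-7}+B(p+|t|)\big]\Big)\;}\tag{8}$$

uniformly in the window $p_0\le p\le\tau^{2/7}$, $|t|\le\tau^{2/7}$. The coefficients are evaluated at $t=0$:

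$$A=\frac38\int dx\,(1-2F_0)E^2,\qquad B=-\pi\int dx\,F_0\frac{\partial_t^2E}{E^3},\qquad C=-\pi\int dx\,F_0\frac{E\,\partial_t^2E+(\partial_xE)^2}{E^5}.\tag{9}$$

The proof has four steps. It uses the derivative expansion of $D_t$ [10,13], together with a bound on the remainder. With $\eta=1/\tau$ and slow variables $(\theta,X)=\eta\,(t,x)$, this expansion reads

$$\mathcal L=\mathcal L_0+\eta\,(\partial_\theta+J\partial_X)+\sum_{j\ge1}\eta^{2j}c_j\,(\partial_X^{2j}E)\,\partial_p^{2j+1}.$$

Here $\mathcal L_0=E\partial_p-2\omega\,\mathbf n\times{}$ is the constant-field operator, and $c_j=(-1/4)^j/(2j+1)!$. The matrix $J$ exchanges $w_0$ with $w_3$ and annihilates $w_1,w_2$.

*(i) Approximate solution.* Sort the series (5) by the number $l$ of slow derivatives. Each coefficient of $\eta^l$ is an asymptotic series in $E/\omega^2$. Sum it by Borel's lemma to a smooth function $v_l$, using cutoffs that depend on $E/\omega^2$ only. Then $\mathcal L\sum\eta^lv_l=\sum\eta^lQ_l$ order by order, and all derivatives of $Q_l$ are $O(E^M\omega^{-M})$ for every $M$.

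We cancel these sources by solving

$$\mathcal L_0R_l=-Q_l-(\partial_\theta+J\partial_X)R_{l-1}-\sum_{j\geq1}c_j(\partial_X^{2j}E)\,\partial_p^{2j+1}R_{l-2j},\tag{10}$$

with $R_l\to0$ as $p\to-\infty$. The propagator of $\mathcal L_0$ is orthogonal, and its derivatives grow polynomially in $1/E$ and the momenta. Hence $R_l$ and its derivatives are $O(E^M\omega^{-M})$ for $p\le p_0$. The sum $v_0+R_0$ is the constant-field solution that starts in the vacuum.

*(ii) Large momenta.* Let $\Sigma^r$ denote the functions on $p\ge p_0$ whose $j$th $p$-derivative is $O(E^Mp^{r+\delta-j})$ for all $M$ and $\delta>0$, also after any number of slow derivatives.

The equation $\mathcal L_0w=0$ has the solutions $(1,\mathbf 0)$, $(0,\mathbf u)$, $(0,\mathbf m\,e^{i\Phi})$ and the conjugate of the last. The real and imaginary parts of $\mathbf m$ complete $\mathbf u$ to an orthonormal frame, obtained from $\mathbf e_2$ by Gram–Schmidt. By the expansion of $\mathbf u$ proved above, $\mathbf u$ and $\mathbf m$ are symbols of order 0, and $E\,\partial_p\Phi=2\omega+O(1/p)$ is a symbol of order 1. Derivatives with respect to $E$ cost only powers of $1/E$, which the factor $E^M$ absorbs. We claim that

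$$R_l=\alpha_l+\mathrm{Re}\,(\beta_l\,e^{i\Phi}),\qquad\alpha_l\in\Sigma^l,\quad\beta_l\in\Sigma^{3l}.\tag{11}$$

To see this, solve Eq. (10) by variation of constants. For $q\in\Sigma^r$ and an integer $j\ne0$, repeated integration by parts gives $\int^pq\,e^{ij\Phi}=\tilde q\,e^{ij\Phi}+\text{const}$ with $\tilde q\in\Sigma^{r-1}$. Up to homogeneous solutions with coefficients in $\Sigma^0$, it follows that:

- A non-oscillating source of order $r\geq-1$ produces non-oscillating terms. They have order $r+1$ along $(1,\mathbf 0)$ and $(0,\mathbf u)$, and order $r-1$ along $\mathbf m$ and its conjugate.
- An oscillating source of order $r$ produces an oscillating term of order at most $r+1$.

A slow derivative raises the order of an oscillating term by two, and $\partial_p$ raises it by one. Equation (11) follows by induction.

We also need the leading part of $\alpha_l$. By Eq. (7), $\alpha_0=-2F_0\,(0,\mathbf u)$ up to rapidly decaying terms. Let $\alpha_l^\pm$ be the third component of $\alpha_l$ plus or minus its zeroth component. Since $\mathbf u=-\mathbf e_3+O(1/p)$, Eq. (10) gives

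$$E\,\partial_p\alpha_l^\pm=-(\partial_\theta\pm\partial_X)\,\alpha^\pm_{l-1}\quad\text{modulo }\Sigma^{l-2}.$$

Integrating, we find that $\alpha_l$ contributes to $f$ the amount

$$\eta^l\,\frac{(-p)^l}{2\,l!}\sum_\pm\big[E^{-1}(\partial_\theta\pm\partial_X)\big]^lF_0+\eta^l\,\Sigma^{l-1}.\tag{12}$$

*(iii) Remainder.* Put $P=\tau^{3/10}$. Let $\zeta(p)$ be a smooth cutoff, equal to 1 below $P$ and to 0 above $2P$, and define

$$\tilde w=\sum_{l\le K}\eta^l(v_l+\zeta R_l).$$

By Eq. (11) the expansion parameter on the support of $\zeta$ is $\eta P^3=\tau^{-1/10}$. In the Fourier variable $y$ conjugate to $p$, the operator $D_t-\partial_t$ is multiplication by $i\varphi(y)$, where

$$\varphi(y)=\int_{x-y/2}^{x+y/2}E(t,x')\,dx'.$$

Taylor's formula for $\varphi$ and Plancherel's theorem bound the error of truncating the derivative expansion. Hence $\mathcal L\tilde w=Y_1+Y_2$, with the following properties:

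- $Y_2$ collects the terms of the truncated expansion in which $\zeta$ is differentiated. It is supported in $P\le p\le2P$ and is polynomially bounded in $\tau$.
- $(1+|X|)Y_1$ has $L^2(dx\,dp)$ norm $O(\tau^{-M})$, where $M\to\infty$ as $K\to\infty$.

Both bounds decay rapidly in $\theta$, and $Y_2$ also decays rapidly in $X$. Write $w-\tilde w=Z_1+Z_2$, with $\mathcal LZ_i=-Y_i$ and zero initial data. The evolution is unitary on $L^2(dx\,dp)$, and $[\mathcal L,X]=\eta J$. Thus $\|(1+|X|)Z_1\|$ is smaller than any prescribed power of $1/\tau$ once $K$ is large.

The part $Z_2$ is negligible because the field transports towards larger $p$. Indeed, $e^{-p}Z_2$ obeys the same equation with $\varphi(y)$ replaced by $\varphi(y-i)$. This multiplier is bounded because $g_2$ is analytic, and

$$\mathrm{Re}\,[i\varphi(y-i)]=\tfrac12\big[E(t,x+\tfrac y2)+E(t,x-\tfrac y2)\big]+O(\eta^2g_1)\ \ge\ -O(\eta^2g_1).$$

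Since $\int dt\,\eta^2g_1=O(\eta)$, Gronwall's inequality bounds $\|(1+|X|)e^{-p}Z_2\|$ by $e^{-P}$ times a power of $\tau$. Now $\tau^{2/7}\ll P$, and the derivative in Eq. (8) can be moved onto $\chi$. By Cauchy–Schwarz, replacing $w$ with $\tilde w$ therefore changes $\partial_p\bar f$ in the window by an arbitrarily high power of $1/\tau$.

*(iv) Evaluation.* Since $\partial_p\Phi\simeq2p/E$, integration by parts against $\chi$ makes the oscillating terms $O(p^{-M})$ for every $M$. On the other terms, the average has a relative effect $O(1/p)$. We list their contributions to the slope, with errors per unit length.

- At order $\eta^0$, Eqs. (6) and (7) give $-Ap^{-7}$, with relative error $O(p^{-1}+\theta^2)$.
- The local terms $v_l$ with $l\ge1$ give $O(\eta p^{-4})$.
- By construction, $R_1$ is the sum of $\partial_XE$ and $\partial_\theta E$, each multiplied by a function of $(E,p)$. The first part integrates to zero over $x$. In the second, $\partial_\theta E=\theta\,\partial_\theta^2E|_{\theta=0}+O(\theta^2)$. With $dF_0/dE=\pi F_0/E^2$, Eq. (12) gives $Bt$, with relative error $O(p^{\delta-1}+|\theta|)$.
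- For $l=2$ the mixed derivatives cancel in Eq. (12). One integration by parts in $x$ then gives $-Cp$, with error $O(\eta^2p^\delta+\eta^2|\theta|p)$.
- The terms $\alpha_l$ with $l\ge3$ give $O(\eta^3p^{2+\delta})$.

In the window we have $\eta\,p\,(p+|t|)\ll1$, and always $2\eta p^{-3}\le p^{-7}+\eta^2p$. All errors are therefore of the size stated in Eq. (8), which completes the proof.

***Formation time and focusing threshold.—*** We define $T_1$ as the earliest time in the window at which $\partial_p\bar f\ge0$ for some $p$ in the window.

Suppose first that $C>0$. The function $Ap^{-7}+Cp$ has its minimum $\frac87Cp_1$ at $p_1=(7A/C)^{1/8}$, which is proportional to $\tau^{1/4}$. By Eq. (8) the slope is negative for all $t\le0$. For $p\le p_1/2$ it stays negative until well after $Bt$ reaches that minimum. For $p\ge p_1/2$ the relative error in Eq. (8) is $O(\tau^{\delta-1/4})$. Hence

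$$\boxed{\;T_1=\frac{8C}{7B}\Big(\frac{7A}{C}\Big)^{1/8}\big[1+O(\tau^{\delta-1/4})\big]\;}\tag{13}$$

Thus $T_1\propto\tau^{1/4}$ for every admissible pulse shape with $C>0$, independently of the averaging window.

For the homogeneous Sauter pulse, $A=\frac38(1-2F_0)\varepsilon^2$, $B=2\pi F_0/\varepsilon^2\tau^2$ and $C=B/\varepsilon$. This gives

$$T_1\simeq\Big(\frac{3\cdot8^8}{16\pi\cdot7^7}\Big)^{1/8}\varepsilon^{-3/8}\big(e^{\pi/\varepsilon}-2\big)^{1/8}\,\tau^{1/4},\tag{14}$$

where the numerical prefactor is $1.025$. The two closed formulas for $T_1/\tau^{1/4}$ compare as follows.

| $\varepsilon$ | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 |
|---|---|---|---|---|---|
| Eq. (14) | 123 | 13.3 | 5.96 | 3.86 | 2.91 |
| Fit (2) | 65 | 16.3 | 7.22 | 4.06 | 2.60 |

The logarithmic slope of Eq. (14) in $\varepsilon$ is close to $-(3+\pi/\varepsilon)/8$. It passes through $-2$ near $\varepsilon=0.24$, which explains the fitted power. As $\varepsilon\to0$, the fit underestimates the long-pulse value by an exponentially large factor.

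Without virtual pairs ($A=0$) the maximum would lie at $p_{\rm cl}=Bt/C$. In a homogeneous field this is the classical trajectory $\varepsilon t$. The side peak is born at $\frac78p_{\rm cl}$ and then catches up. Let $T_2$ be the time at which it reaches $(1-\rho)\,p_{\rm cl}$, for a fixed tolerance $\rho<1/8$. Equation (8) gives

$$\frac{T_2}{T_1}\to\Big[\frac{7^7}{8^8\,\rho\,(1-\rho)^7}\Big]^{1/8}.\tag{15}$$

For $\rho=1\%$ this ratio is $1.23$, whatever the pulse shape.

Spatial focusing lowers $C$. For the field (1), Eq. (9) becomes

$$C=\frac{2\pi}{\tau^2}\Big(1-\frac{\tau^2}{\tau_c^2}\Big)\int dx\,\frac{F_0}{E^3},\qquad\tau_c^2=\frac{2\lambda^4}{\langle x^2\rangle},\tag{16}$$

where the average is taken with the weight $F_0/E^3$. For small $\varepsilon$, Laplace's method gives $\tau_c\simeq\lambda\sqrt{2\pi/\varepsilon}$. Equation (14) is then multiplied by $(\pi/2\varepsilon)^{1/16}(1-\tau^2/\tau_c^2)^{7/8}$.

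For $\tau>\tau_c$ we have $C<0$. By Eq. (8) the spectrum is then positive and rising at $p=\tau^{2/7}$ already at negative times of order $\tau^{2/7}$. It tends to zero as $p\to\infty$, by the $L^2$ bounds of step (iii). A side peak therefore exists *before* the field reaches its maximum, and $T_1<0$. Physically, this is the onset of the self-bunching found in Ref. [13].

***Shorter pulses and three dimensions.—*** For the homogeneous Sauter pulse we can cover all pulse lengths at once. Let $a=\varepsilon\tau\ge2$ and $\varepsilon\to0$. Here we remove the fringes by using the exact midline (7). Accordingly, $T_1$ is now the first $t\ge0$ at which $\partial_pf_{\rm m}\ge0$ for some $p\ge1$.

Write $p=k+p_c(t)$ with $p_c=a\tanh(t/\tau)$, and put $\omega_\pm=\sqrt{1+(k\pm a)^2}$. The final spectrum is [14]

$$F(k)=\frac{\cosh2\pi\tau a-\cosh\pi\tau(\omega_+-\omega_-)}{\cosh\pi\tau(\omega_++\omega_-)-\cosh\pi\tau(\omega_+-\omega_-)}.\tag{17}$$

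It is even and exponentially small in $1/\varepsilon$. It decreases for $k>0$, because both $\omega_++\omega_-$ and $\omega_+-\omega_-$ increase there. We show that, uniformly in $\tau$,

$$T_1=\hat T\,[1+O(\varepsilon)],\qquad G(\hat T)=1,\qquad G(t)=\sup_{p\ge1}\frac{8\,\omega^8\,F'(p-p_c)}{3p\,E(t)^2}.\tag{18}$$

By Eqs. (6) and (7),

$$\partial_pf_{\rm m}=F'\,[1+O(\varepsilon^2)]-\frac{3pE^2}{8\omega^8}\,[1+O(\varepsilon)].$$

Hence $G(T_1)=1+O(\varepsilon)$. Only modes with $k<0$, that is $p<p_c$, can make $G$ positive. Along such a mode, for $p\geq1$,

$$\frac{d}{dt}\ln\frac{\omega^8}{p}=\frac Ep\,\frac{7p^2-1}{p^2+1}\ge\frac{3E}{p_c}.$$

Once positive, $G$ therefore grows at least as fast as $p_c^3/E^2\propto\sinh^3(t/\tau)\cosh(t/\tau)$, and so at least as fast as $t^3$. This proves both the uniqueness of $\hat T$ and Eq. (18).

Two limits are elementary. For $|k|\le a$, Eq. (17) gives $F'=-S'e^{-S}[1+o(1)]$ with $S=\pi\tau(\omega_++\omega_--2a)$. For $|k|\le a/2$,

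$$S=S_0+\frac{k^2}{2b^2}\big[1+O(k^2/a^2)\big],\qquad S_0=2\pi\tau(\Omega-a),\quad b^2=\frac{\Omega^3}{2\pi\tau},\quad\Omega=\sqrt{1+a^2}.$$

The width $b$ is of order $\sqrt\varepsilon\,a$. The range $a/2\le|k|\le a$ is negligible, since there $|S'|\le S^2/\tau$ and $S-S_0$ is at least of order $1/\varepsilon$.

If $\tau\gg\varepsilon^{-7/6}e^{\pi/6\varepsilon}$, then $1\ll p_c(\hat T)\ll b$ and $F'$ is linear in $k$. Equation (18) then reproduces Eq. (14). If instead $\tau\ll\varepsilon^{-7/12}e^{\pi/6\varepsilon}$, then $\hat T\gg\tau$ and the supremum is attained at $k\simeq-b$. In this case

$$T_1=\frac\tau4\Big[S_0+\frac12+\ln\frac{6\,\varepsilon^2ab}{\Omega^8}\Big]\,[1+o(1)].\tag{19}$$

At fixed $\varepsilon\tau\gg1$ the leading behaviour is $T_1\simeq\pi\tau/4\varepsilon$. In weak fields the fourth-root law thus requires exponentially long pulses.

The third scale also follows from Eqs. (6) and (7). They give $f(0,t)=\frac1{16}E(t)^2[1+O(\varepsilon)]$ for $0\le t\le2\tau$, and smaller values later. For $t\le0$ the time-reversed form of Eq. (6) applies to $f$ itself. The central value has therefore dropped to 1% of its maximum when $\mathrm{sech}^4(t/\tau)=10^{-2}[1+O(\varepsilon)]$, which means

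$$T_3=\tau\big[\ln(3+\sqrt{10})+O(\varepsilon)\big]\simeq1.818\,\tau.\tag{20}$$

Finally, consider the midline in 3+1 dimensions, integrated over transverse momenta. We take $\tau\to\infty$ at fixed $\varepsilon$, with $p\ge p_0$ and $0\le t=O(\tau^{1/2})$. Each transverse mode obeys the equations above with mass $\mu=\sqrt{1+p_\perp^2}$.

Rescaling Eq. (6) gives $V\simeq\mu^2E^2/16(\mu^2+p^2)^3$, with an error $O((\mu^2+p^2)^{-3})$ in $\partial_pV$. Hence

$$\int d^2p_\perp\,\partial_pV=-\frac{\pi E^2}{16p^3}\,[1+O(1/p)].$$

The term $F\,\partial_pV$ integrates to $O(p^{-7})$. For $p>p_c$ the real pairs only lower the slope. For $p\le p_c$, Eq. (17) gives $F'\simeq2\pi\mu^2|k|\,e^{-\pi\mu^2/\varepsilon}/\varepsilon^3\tau^2$. Dominated convergence applies, since $|S'|=O(|k|\mu^2/\tau^2)$ and $S$ grows at least linearly in $\mu$. Therefore

$$\int d^2p_\perp\,F'\simeq\frac{2(\pi+\varepsilon)}{\varepsilon^2\tau^2}\,e^{-\pi/\varepsilon}\,(p_c-p).$$

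The two slopes first cancel at $p=\frac34p_c$, where $p^3(p_c-p)$ takes its maximum $27p_c^4/256$. With $p_c\simeq\varepsilon t$ this yields

$$T_1=\Big[\frac{8\pi}{27(\pi+\varepsilon)}\Big]^{1/4}e^{\pi/4\varepsilon}\,\tau^{1/2}\,[1+o(1)].\tag{21}$$

***Conclusion.—*** The pre-particle appears when the slope of the Schwinger spectrum overcomes the slope of the virtual tail. This balance fixes the time scales as follows.

1) For long pulses in 1+1 dimensions, $T_1$ is given by Eq. (13). The exponent $1/4$ is independent of the pulse shape, and the fitted factor $\varepsilon^{-2}$ is replaced by $\varepsilon^{-3/8}e^{\pi/8\varepsilon}$ for a weak homogeneous pulse. Equation (18) covers all lengths $\tau\geq2/\varepsilon$ of such a pulse. Beyond the focusing threshold (16), $T_1$ is negative. For the integrated spectrum in 3+1 dimensions the exponent is $1/2$.

2) For long pulses $T_2$ is a universal multiple of $T_1$, Eq. (15). We do not recover the fitted increment $\propto\tau^{3/4}$, and no fixed relative tolerance on the trajectory produces it asymptotically.

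3) In weak fields $T_3=\tau\ln(3+\sqrt{10})$, in agreement with the fitted $1.8\,\tau$.

These results concern momentum spectra defined by a sudden shutoff of a prescribed field. They do not cover the position-space densities also studied in Ref. [4]. We have not evaluated the constants in the error bounds, so the agreement with Eq. (2) at moderate $\varepsilon$ and $\tau$ is a consistency check and does not follow from those bounds.
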